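\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Loss}{\mathcal{L}}

\begin{document}
\title[Optimal stopping of fractional processes]{Optimal stopping of fractional processes:\\ fractal exercise sets and exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of optimal stopping problems driven by fractional Brownian motion, or by a related Gaussian Volterra process, for every Hurst parameter $H\neq 1/2$. The payoffs form a class of semiconvex functions that contains the process itself and the American put. Unless it is optimal to stop at once, the optimal stopping time is unique, and the set of times at which exercise is optimal has Hausdorff dimension exactly $H$ in every open interval that it meets. In particular, the early exercise premium accrues on a Lebesgue null set. We then find the exact order of two approximations on which numerical methods, including the signature method, are built. Restricting exercise to $n$ equidistant dates causes a loss of order $n^{-H}$, and randomized stopping with intensity at most $\lambda$ causes a loss of order $\lambda^{-H}$. In both cases the upper and lower bounds agree up to a constant factor.
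\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Optimal stopping of diffusions is well understood. For the usual payoffs, the early exercise premium accrues at a bounded rate while the process is in the exercise region, and an American option differs from its Bermudan version with $n$ dates by $O(1/n)$; see \cite{EKPPQ97,BP03,DW05}. This picture rests on It\^o's formula. That tool is not available for fractional Brownian motion with Hurst parameter $H\ne1/2$, or for the rough models of electricity prices in \cite{Ben17}. These processes are neither semimartingales nor Markov.

Our starting point is the signature method of Bayer, Hager, Riedel and Schoenmakers \cite{BHRS23}, which does apply to them. It has three steps:
\begin{enumerate}
\item Replace stopping times by randomized ones, which stop with an adapted intensity.
\item Take this intensity to be a function of the truncated signature of the path.
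\item Restrict exercise to a time grid, and optimize by simulation.
\end{enumerate}
It is proved in \cite{BHRS23} that the first two steps do not change the value if the intensity and the truncation level are unrestricted. The main test case, taken from \cite{BCJ19}, is to maximize $\E[X_\tau]$ for a fractional Brownian motion $X$. It has become a benchmark for non-Markovian stopping \cite{HKRT21,BPS25}. The values in \cite{BCJ19} refer to $100$ dates, and \cite{BHRS23} observes that for small $H$ they rise markedly on a finer grid. Little is known about the continuous-time problem behind these numbers. What does its solution look like, and how far is it from what is computed?

We answer both questions for a class of models. Let
\begin{equation}\label{eq:problem}
X_t=\int_0^tK(t,s)\,dW_s,\qquad Y_t=g(t,X_t),\qquad V=\sup_{\tau\le1}\E[Y_\tau].
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion and $K(t,s)$ behaves like $(t-s)^{H-1/2}$. The payoff $g$ is Lipschitz and semiconvex in space, and has no critical points above its infimum. The precise assumptions (K) and (G) are in Section~\ref{sec:prelim}. They cover the benchmark with its natural filtration, and the put in the electricity model started at time zero.

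Let $S$ be the Snell envelope of $Y$, and let $A$ be the increasing process for which $S+A$ is a martingale. Thus $\E[A_1]=V-\E[Y_1]$ is the early exercise premium. The \emph{exercise set} is
\[
\Ex=\{t\in[0,1):S_t=Y_t\}.
\]

\begin{theorem}\label{thm:structure}
Let $H\in(0,1)\setminus\{1/2\}$, assume (K) and (G), and suppose that $V>Y_0$. Then $\tau^*=\inf\{t:S_t=Y_t\}$ is the only optimal stopping time, and $\P(\tau^*<1)>0$. Almost surely, $\Ex$ is the support of $dA$ in $[0,1)$, and for every open interval $I$,
\[
\Ex\cap I=\emptyset\qquad\text{or}\qquad\dim_{\mathrm H}(\Ex\cap I)=H.
\]
\end{theorem}

The theorem is proved in Section~\ref{sec:exercise}. It shows that exercise is never optimal throughout a time interval, however deep in the money the option is, and that $A$ is continuous but singular. It also implies that every maximizing sequence of signature stopping times converges to $\tau^*$ in probability; see Corollary~\ref{cor:convergence}.

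We next consider steps (3) and (1). Let $V_n$ be the value of \eqref{eq:problem} when $\tau$ must take values in $\{0,1/n,\dots,1\}$. For a progressively measurable process $\theta$ and an independent $Z\sim\mathrm{Exp}(1)$, put
\begin{equation}\label{eq:randomized}
\tau_\theta=\inf\Big\{t:\int_0^t\theta_s^2\,ds\ge Z\Big\}\wedge1,\qquad V^\lambda=\sup_{\theta^2\le\lambda}\E[Y_{\tau_\theta}].
\end{equation}

\begin{theorem}\label{thm:rates}
Under the assumptions of Theorem~\ref{thm:structure} there are $c,C>0$ such that, for all $n\ge1$ and $\lambda\ge1$,
\[
c\,n^{-H}\le V-V_n\le C\,n^{-H},\qquad c\,\lambda^{-H}\le V-V^\lambda\le C\,\lambda^{-H}.
\]
\end{theorem}

This is the content of Propositions~\ref{prop:upper}, \ref{prop:bermudan} and~\ref{prop:intensity}. The hypothesis $V>Y_0$ is necessary for the first statement, since otherwise $V_n=V$. A method that exercises on a uniform grid thus needs of the order of $\epsilon^{-1/H}$ dates to reach accuracy $\epsilon$, whatever its features or networks. A randomized method needs intensities of that size. For Brownian motion, and $g$ Lipschitz in time, the Bermudan error is $O(1/n)$. So the rate is discontinuous at $H=1/2$, and it is worse than the Brownian rate even for processes that are smoother than Brownian motion.

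The modulus of continuity of $X$ gives the elementary bound $V-V_n=O(n^{-H}\sqrt{\log n})$. We know of no earlier lower bound, and of no earlier result on the dimension of the exercise set. Other discretizations of non-Markovian stopping problems are studied in \cite{LOR19}, and simple stopping rules for fractional Brownian motion in \cite{KG16}. Recent quantitative results on signatures, such as \cite{HSSWZ26}, concern the truncation level, which is a different source of error.

The closest analogues of our theorems concern the running maximum of fractional Brownian motion. Its record set has dimension $H$ \cite{BCSW18}, and the error in discretizing its expectation is estimated in \cite{BMNZ17}. The maximum, however, is an explicit function of the path, whereas $S$ is not. We take the use of the prediction curve as a state variable from \cite{VZ19}, and semiconvexity as the natural assumption on $g$ from \cite{BP03}. A multiscale analysis of the noise before a stopping time was carried out, for a different purpose, in \cite{Pey17}.

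The main difficulty is the following. Among $1/\delta$ cells of length $\delta$, some contain a spike of height $\delta^H\sqrt{\log(1/\delta)}$, and spikes are what a stopper is looking for. We prove in Proposition~\ref{prop:key} that a good stopping time is nevertheless preceded only by fluctuations of ordinary size. If it follows an exceptional spike, we erase the spike and add a slight bump at a larger scale. The new path is far more likely, and along it waiting is costly. The total cost of waiting is measured by $A$, which limits how often this can happen.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} sets up the model and recalls the Snell envelope. Section~\ref{sec:perturb} studies local perturbations of the noise. The multiscale estimate is proved in Section~\ref{sec:key}. We apply it to the exercise set in Section~\ref{sec:exercise}, and to Bermudan and randomized stopping in Section~\ref{sec:rates}. Routine facts about the kernel are collected in Appendix~\ref{sec:appendix}.

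\section{Preliminaries}\label{sec:prelim}

We fix $H\in(0,1)\setminus\{1/2\}$. Stopping times take values in $[0,1]$, and a time argument larger than $1$ is read as $1$. The constants $c,C>0$ may change from line to line. They depend on the model and on parameters declared fixed.

\subsection{Fractional processes and payoffs}
Let $\Omega$ be the space of paths $\omega:[0,1]\to\R^d$ with $\omega_0=0$ that are H\"older continuous of every order below $1/2$. Let $W$ be the coordinate process, $\P$ Wiener measure, and $(\F_t)$ the augmented filtration. Our assumptions on \eqref{eq:problem} are as follows.

\smallsk\noindent\textbf{(K)} $K(t,s)=(t-s)^{H-1/2}\kappa(t,s)$, where $\kappa$ is real and $C^2$ on $\{0<s\le t\le1\}$, and $\kappa(t,t)\ge c$. For some $\beta\in[0,1/2)$,
\[
t^is^j\,|\partial_t^i\partial_s^j\kappa(t,s)|\le C(t/s)^\beta,\qquad i,j\in\{0,1\}.
\]

\noindent\textbf{(G)} There is a Borel map $p:[0,1]\times\R^d\to\R^d$ such that
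\begin{gather*}
|g(t,x)-g(s,y)|\le C(|t-s|^H+|x-y|),\\
g(t,x+h)\ge g(t,x)+\langle p(t,x),h\rangle-C|h|^2.
\end{gather*}
The function $g(1,\cdot)$ is not constant, and $|p|$ is bounded away from zero on each compact subset of $\{g>\inf g\}$.

\smallskip
The subgradient $p$ is then bounded. We write $p_t=p(t,X_t)$.

\begin{example}[Fractional Brownian motion]
Let $\kappa(t,s)$ be a suitable constant times ${}_2F_1(H-\frac12,\frac12-H;H+\frac12;1-t/s)$. Then $X$ is a fractional Brownian motion and $(\F_t)$ is its natural filtration \cite{DU99}. The behavior of ${}_2F_1$ at infinity gives (K) with $\beta=|H-\frac12|$. The payoff $g(t,x)=x$ satisfies (G), and $V>0=Y_0$ by Lemma~\ref{lem:basic}(ii) below.
\end{example}

\begin{example}[A put on a rough electricity price]
The gamma kernel of \cite{Ben17} has $\kappa(t,s)=c\,e^{-\nu(t-s)}$ and satisfies (K). The payoff $g(t,x)=e^{-rt}(k-e^{x_0+x})_+$ satisfies (G), with $p=\partial_xg$ in the money and $p=0$ elsewhere. The condition $V>Y_0$ holds, for instance, if the option starts at or out of the money.
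\end{example}

Assumption (K) gives, for $i,j\in\{0,1\}$,
\begin{equation}\label{eq:kernel}
|\partial_u^i\partial_s^jK(u,s)|\le C(u/s)^\beta(u-s)^{H-1/2-i}\Big(\frac1{u-s}+\frac1s\Big)^j.
\end{equation}
It follows that $\E|X_t-X_s|^2\le C|t-s|^{2H}$. Hence the oscillation of $X$ on a given interval of length $\delta$ has $L^k$ norm at most $C_k\delta^H$. The global modulus $O_\delta=\sup_{|t-s|\le\delta}|X_t-X_s|$ satisfies $\|O_\delta\|_2\le C\delta^H\sqrt{\log(2/\delta)}$.

The \emph{prediction curve} at time $t$ is
\[
\xi_t(u)=\int_0^tK(u,s)\,dW_s,\qquad t\le u\le1.
\]
It is defined for every $\omega\in\Omega$ by integration by parts, is linear in $\omega$, and is continuous in $(t,u)$. Note that $\xi_t(t)=X_t$. Let $\P_{t,\omega}$ be the law of the path that follows $\omega$ up to time $t$ and then continues as a Brownian motion. Under $\P_{t,\omega}$, the process $X_u-\xi_t(u)$, $u\ge t$, is centered Gaussian, and its law does not depend on $\omega$. Define the \emph{predicted move}
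\[
\Delta_\delta(t)=\sup_{t\le u\le t+\delta}|\xi_t(u)-X_t|.
\]
Then
\begin{equation}\label{eq:osc}
\E_{t,\omega}\Big[\sup_{t\le u\le t+\delta}|X_u-X_t|^2\Big]\le C\big(\Delta_\delta(t)^2+\delta^{2H}\big).
\end{equation}
Together with (G), this gives, for $t\le u\le t+\delta$ and $\delta\le 1$,
\begin{equation}\label{eq:tangent}
\E_{t,\omega}[Y_u]-Y_t\ge\langle p_t,\xi_t(u)-X_t\rangle-C\Delta_\delta(t)^2-C\delta^H.
\end{equation}
For a stopping time $\sigma$ we have $\Delta_\delta(\sigma)\le\E[O_\delta\mid\F_\sigma]$. Therefore, if $h\in[0,\delta]$ is $\F_\sigma$-measurable,
\begin{equation}\label{eq:delay}
\E[Y_\sigma-Y_{\sigma+h}]\le\E\big[|p_\sigma|\Delta_\delta(\sigma)\big]+C\delta^H.
\end{equation}

\subsection{The Snell envelope}
For $t\le b$ put
\[
S^b_t(\omega)=\sup_{\tau\ge b}\E_{t,\omega}[Y_\tau],\qquad S_t=S^t_t.
\]
These are continuous versions of $\E[S_b\mid\F_t]$ and of the Snell envelope. Since $g$ is Lipschitz, for all $\omega,\omega'\in\Omega$,
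\begin{equation}\label{eq:lip}
|S^b_t(\omega')-S^b_t(\omega)|\le C\sup_{u\ge b}|\xi_t(u;\omega'-\omega)|.
\end{equation}

Write $G=S-Y\ge0$. We use the following classical facts; see \cite[Appendix D]{KS98}. There is a continuous increasing process $A$, with $A_0=0$, such that $S+A$ is a martingale, and $dA$ is carried by $\{G=0\}$. For $q\in[0,1)$ and a stopping time $\sigma\ge q$, define the \emph{loss}
\begin{equation}\label{eq:loss}
\Loss_q(\sigma)=\E[S_q-Y_\sigma]=\E[G_\sigma+A_\sigma-A_q],\qquad\Loss=\Loss_0.
\end{equation}
It vanishes for $\tau_q=\inf\{t\ge q:G_t=0\}$.

The advantage of stopping at $t$ over waiting until $b$ is
\[
D^b_t=Y_t-S^b_t,\qquad\text{and}\qquad -G_t\le D^b_t\le S_t-S^b_t=\E[A_b-A_t\mid\F_t].
\]
The right-hand side is a nonnegative supermartingale. Hence, for $x>0$,
\begin{equation}\label{eq:maximal}
\P\Big(\sup_{a\le t\le b}D^b_t\ge x\ \Big|\ \F_a\Big)\le x^{-1}\,\E[A_b-A_a\mid\F_a].
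\end{equation}
Let $\zeta=\sup_{\sigma\le u\le\sigma+\delta}(Y_u-Y_{\sigma+\delta})$. Between $\sigma$ and $b=\sigma+\delta$, the same supermartingale is bounded by $\E[\zeta\mid\F_t]$. The Garsia--Neveu inequality \cite[Chapter VI]{DM82} therefore gives
\begin{equation}\label{eq:garsia}
\E[(A_{\sigma+\delta}-A_\sigma)^k\mid\F_\sigma]\le k^k\,\E[\zeta^k\mid\F_\sigma],\qquad k\ge1.
\end{equation}
In particular, $\|A_t-A_s\|_k\le C_k|t-s|^H$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] If $t\in\Ex$, then $Y_t>\inf g$, and hence $p_t\ne0$.
\item[(ii)] $V>\E[Y_1]$.
\item[(iii)] If $V>Y_0$, then $\P(\sigma\le t)\le C(t^c+\Loss(\sigma))$ for all stopping times $\sigma$ and all $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t<1$, the vector $X_1$ is a nondegenerate Gaussian under $\P_{t,\omega}$. Thus $S_t\ge\E_{t,\omega}[Y_1]>\inf g$, which proves (i).

For (ii), choose $x,y$ with $g(1,x)>g(1,y)$, and take $t$ close to $1$. As $s\uparrow t$, the kernel $K(t,s)$ tends to $0$ or $\infty$, while $K(1,s)$ has a finite nonzero limit. So the two functions are linearly independent on $(0,t)$, and $(X_t,\xi_t(1))$ has full support. When this pair is near $(x,y)$, we have $Y_t>\E[Y_1\mid\F_t]$. Stopping at $t$ on that event, and at $1$ otherwise, proves (ii).

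For (iii), the Gaussian Poincar\'e inequality, \eqref{eq:lip} and \eqref{eq:kernel} give
\[
\operatorname{Var}(S_t)\le C\sup_{u\ge t}\int_0^tK(u,s)^2\,ds\le C(t^{2H}+t^{1-2\beta}).
\]
Moreover $\E[S_t]=V-\E[A_t]\ge V-Ct^H$, and $G_s\ge\E[S_t\mid\F_s]-Y_s$ for $s\le t$. By Doob's inequality, $\P(\inf_{s\le t}G_s\le G_0/2)\le Ct^c$. Finally, $\P(G_\sigma>G_0/2)\le2\Loss(\sigma)/G_0$.
\end{proof}

From now on we assume that $V>Y_0$.

\section{Local perturbations of the noise}\label{sec:perturb}

Let $\phi\in L^2([0,1];\R^d)$, let $\Phi$ be its primitive, and put $N=\int\langle\phi,dW\rangle$. By the Cameron--Martin formula, for every event $F$ and every $y\ge0$,
\begin{equation}\label{eq:CM}
\P(W+\Phi\in F,\ |N|\le y)\le e^{y+\|\phi\|_2^2/2}\,\P(F),\qquad
\P(W+\Phi\in F)^2\le e^{\|\phi\|_2^2}\,\P(F).
\end{equation}

For an interval $J=[a,a+7\ell]$, let $\phi_J$ be the Haar function on $J$ with $\|\phi_J\|_2=1$. We take it positive on the right half of $J$ if $H<1/2$, and on the left half if $H>1/2$. Its primitive $\Phi_J$ vanishes outside $J$ and is bounded by $2\sqrt\ell$. The next lemma says that adding $\Phi_J$ to the noise raises $X$ shortly after $J$ and hardly changes the more distant future. The first of these effects is absent when $H=1/2$.

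\begin{lemma}\label{lem:bump}
Let $\ell$ be small, $a\ge\ell^{1/8}$, and $u\le 1$.
\begin{enumerate}
\item[(i)] If $u\in[a+8\ell,a+9\ell]$, then $c\ell^H\le\int_JK(u,s)\phi_J(s)\,ds\le C\ell^H$.
\item[(ii)] If $\omega\in\Omega$ vanishes outside $J$, $L\ge1$ and $u\ge a+(7+L)\ell$, then
\[
\Big|\int_JK(u,s)\,d\omega_s\Big|\le C\ell^{H-1/2}\|\omega\|_\infty\big(L^{-1/2}+\ell^{1/4}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $K(u,s)=\kappa(u,u)(u-s)^{H-1/2}(1+O(\ell/a))$ on $J$. The function $s\mapsto(u-s)^{H-1/2}$ is strictly monotone, and the claim follows by scaling.

In (ii) the integral equals $-\int_J\partial_sK(u,s)\,\omega_s\,ds$. If $u-s\le s$, then \eqref{eq:kernel} gives $|\partial_sK|\le C(L\ell)^{H-3/2}\le C\ell^{H-3/2}L^{-1/2}$. Otherwise it gives $|\partial_sK|\le Cs^{-2}\le C\ell^{-1/4}\le C\ell^{H-3/2}\ell^{1/4}$.
\end{proof}

As a first application, we show that waiting is costly near the exercise set. Define the \emph{cost of waiting}
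\[
\Pi_\delta(t)=S_t-S^{t+\delta}_t.
\]
At a stopping time, $\Pi_\delta(\sigma)=\E[A_{\sigma+\delta}-A_\sigma\mid\F_\sigma]$.

\begin{lemma}\label{lem:wait}
For every $\gamma\in(0,1)$ and $Q\ge1$ there are $c,\delta_1>0$ with the following property. Let $\delta\le\delta_1$, $t\in[\gamma,1-\gamma]$ and $\omega\in\Omega$. If
\[
|p_t|\ge\gamma\qquad\text{and}\qquad G_t+\Delta_\delta(t)\le Q\delta^H,
\]
then $\Pi_\delta(t)\ge c\delta^H$.
\end{lemma}

\begin{proof}
We work under $\P_{t,\omega}$. For $L\ge1$, to be chosen, put
\[
b=t+\delta,\qquad\ell=\delta/(7+L),\qquad J=[t,t+7\ell],\qquad t'=t+8\ell.
\]
The variable $S^b_{t'}$ has mean at most $S_t\le Y_t+Q\delta^H$, and it is bounded below by $\E[Y_b\mid\F_{t'}]$. By \eqref{eq:osc}, it follows that $\E|S^b_{t'}-Y_t|\le CQ\delta^H$. Hence, with probability at least $1/2$,
\[
|S^b_{t'}-Y_t|+|X_{t'}-X_t|\le CQ\delta^H.
\]

On this event, add $\mu e\Phi_J$ to the noise, where $e=p_t/|p_t|$ and $\mu>0$. We apply (G) at the point $(t,X_t)$, together with \eqref{eq:lip} and Lemma~\ref{lem:bump}. The new path satisfies
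\[
D^b_{t'}\ge\mu\ell^H\big(c\gamma-CL^{-1/2}-C\ell^{1/4}\big)-CQ\delta^H-C(\mu+Q)^2\delta^{2H}.
\]
Choose $L$ large, then $\mu$ large, and then $\delta_1$ small. The right-hand side is then at least $\delta^H$. By \eqref{eq:CM}, the event $\{D^b_{t'}\ge\delta^H\}$ has probability at least $e^{-\mu^2}/4$ for the unperturbed noise. Since
\[
\Pi_\delta(t)\ge\E[S_{t'}-S^b_{t'}]\ge\E[(D^b_{t'})_+],
\]
the claim follows.
\end{proof}

\section{The noise before a good stopping time}\label{sec:key}

To use \eqref{eq:delay} and Lemma~\ref{lem:wait}, we must show that $\Delta_\delta$ has size $\delta^H$ at a good stopping time. We first express $\Delta_\delta$ through local quantities. Fix
\[
\eta=\frac{\min(H,1-H)}{10},\qquad M=\frac1\eta,\qquad\alpha=\min\Big(\frac{1-H}2,\frac1{20}\Big),
\]
and note that $MH\ge10$. Put $\rho_\delta(r)=\max(r/\delta,\delta/r)^\eta$. For notational convenience, we extend $W$ to $[-8,0]$ by an independent Brownian motion.

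Let $r\in\{1,\frac12,\frac14,\dots\}$ be a dyadic scale. An \emph{$r$-block} is an interval $[jr,(j+1)r)$ with $j$ an integer. For $t$ in this block put
\[
J_r(t)=[(j-8)r,(j-1)r].
\]
This interval contains $[t-8r,t-2r]$ and ends at least $r$ before $t$. The \emph{bridge} of $W$ on an interval is the difference between $W$ and its linear interpolation there. It is independent of the path obtained from $W$ by replacing that piece with the interpolation.

Let $B_r(t)$ be $r^{-1/2}$ times the supremum norm of the bridge on $J_r(t)$. For deterministic $t$,
\begin{equation}\label{eq:bridge}
\P(B_r(t)>z)\le Ce^{-cz^2},\qquad\Big|\int\phi_{J_r(t)}\,dW\Big|\le CB_r(t).
\end{equation}
Choose $\beta'\in(\beta,1/2)$, and define
\[
\Gamma_\delta(t)=\sup_r\frac{B_r(t)}{\rho_\delta(r)},\qquad
\Xi=\sup_{[-8,1]}|W|+\sup_{0<s\le1}\frac{|W_s|}{s^{\beta'}},\qquad
R_\delta(t)=\Gamma_\delta(t)+\Xi.
\]
The variable $\Xi$ is integrable.

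\begin{lemma}\label{lem:rough}
For $0<s\le t\le1$ we have $|W_t-W_{t-s}|\le CR_\delta(t)\,s^{1/2}\rho_\delta(s)$. If $t\ge\delta^\alpha$, then $\Delta_\delta(t)\le CR_\delta(t)\,\delta^H$.
\end{lemma}

\begin{proof}
Let $m_r$ be the slope of the interpolation on $J_r(t)$. The intervals $J_r(t)$ and $J_{2r}(t)$ both contain $[t-8r,t-4r]$. Comparing the increments over this interval gives
\[
|m_r-m_{2r}|\le Cr^{-1/2}\big(B_r(t)+B_{2r}(t)\big).
\]
We have $|m_1|\le C\Xi$ and $\eta<1/2$, so summation yields $|m_r|\le CR_\delta(t)r^{-1/2}\rho_\delta(r)$. The oscillation of $W$ on $J_r(t)$ is therefore at most $CR_\delta(t)r^{1/2}\rho_\delta(r)$. The intervals $J_r(t)$ with $r\le s$ cover $[t-s,t)$, and the first claim follows.

For the second claim, fix $u\in[t,t+\delta]$ and let $\psi=K(u,\cdot)-K(t,\cdot)$. Integration by parts gives
\[
\xi_t(u)-X_t=\psi(t/2)W_t-\int_0^{t/2}\psi'(s)W_s\,ds+\int_0^{t/2}\psi'(t-s)(W_t-W_{t-s})\,ds.
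\]
By \eqref{eq:kernel}, for $0<s\le t/2$,
\[
|\psi(s)|+s|\psi'(s)|\le C\delta\,t^{H-3/2}(t/s)^\beta,\qquad
|\psi'(t-s)|\le C\min(s^{H-3/2},\delta s^{H-5/2}).
\]
The first two terms are thus bounded by $C\delta t^{-2}\Xi\le C\delta^H\Xi$. The third is bounded by $CR_\delta(t)\delta^H$, by the first claim and because $\eta<\min(H,1-H)$.
\end{proof}

We can now state the main estimate of the paper.

\begin{proposition}\label{prop:key}
Fix $q\in[0,1)$. There is a constant $C$ such that, for all $\delta\in(0,1]$ and all stopping times $\sigma\ge q$ with $\Loss_q(\sigma)\le\delta^H$,
\[
\E\big[|p_\sigma|R_\delta(\sigma);\ \sigma\ge\delta^\alpha\big]\le C,\qquad
\E\big[|p_\sigma|\Delta_\delta(\sigma)\big]\le C\delta^H.
\]
\end{proposition}

We first prove a tail bound in terms of the finite quantity
\[
U(\delta)=1+\sup_{\delta\le\ell\le1}\ell^{-H}\,\E[S_q-Y_{\sigma+\ell}],
\]
and then use it to bound $U(\delta)$ itself. Since $S\ge Y$,
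\begin{equation}\label{eq:budget}
\E[A_{\sigma+\ell}-A_q]\le U(\delta)\,\ell^H\qquad\text{for }\ell\ge\delta.
\end{equation}

\begin{lemma}\label{lem:tail}
In the setting of Proposition~\ref{prop:key}, let $\mathcal A(z)$ be the event that
\[
\sigma\ge\delta^\alpha,\qquad|p_\sigma|\ge\frac1{2z},\qquad B_r(\sigma)>z\ \text{ for some dyadic scale }r\in[\delta z^{-M},\delta z^M].
\]
There are $z_0,\delta_0,C$, not depending on $\sigma$, such that $\P(\mathcal A(z))\le CU(\delta)z^{-4}$ for all $z\ge z_0$ and $\delta\le\delta_0$.
\end{lemma}

\begin{proof}
Suppose first that $z\ge\log(1/\delta)$. The scales in question have at most $Cz^M/\delta\le Cz^Me^z$ blocks that meet $[0,1]$. The claim follows from \eqref{eq:bridge} and a union bound. It therefore suffices to prove that
\begin{equation}\label{eq:step}
\P\big(\mathcal A(z)\setminus\mathcal A(z^2)\big)\le CU(\delta)z^{-4}\qquad\text{for }z_0\le z<\log(1/\delta),
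\end{equation}
since we can then sum along $z,z^2,z^4,\dots$.

\emph{Step 1: a larger scale.} Let $\ell$ be the dyadic scale in $(\delta z^{2M}/2,\delta z^{2M}]$, and put $x=z^{-4}\ell^H$. For small $\delta_0$ we have $\ell\le\delta^{1/2}$ and $\ell^{1/4}\le z^{-2}$. On $\mathcal A(z)\setminus\mathcal A(z^2)$ there is a scale $r\in[\delta z^{-M},\delta z^M]$ with
\begin{equation}\label{eq:twoscales}
z<B_r(\sigma)\le z^2,\qquad B_\ell(\sigma)\le z^2.
\end{equation}
By \eqref{eq:loss}, $\P(G_\sigma>x)\le\delta^H/x\le Cz^{-4}$. So we may assume that $G_\sigma\le x$.

To each $\ell$-block $I=[j\ell,(j+1)\ell)$ we attach the times $a=(j-8)\ell$ and $b=(j+z^4)\ell$, and the interval $J=[a,a+7\ell]$. Suppose that $\sigma$ lies in a block with $a<q$ or $b>1$. Then $\sigma$ is within $Cz^4\ell$ of $q$ or of $1$. Only $Cz^{4+3M}$ blocks of the scales $r$ lie there, so these blocks contribute at most $Cz^{4+3M}e^{-cz^2}$ to \eqref{eq:step}. From now on we consider only blocks with $q\le a$ and $b\le1$.

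\emph{Step 2: counting.} For such a block let
\[
F_I=\{\sigma>a\}\cap\Big\{\sup_{t\in I}D^b_t\ge x\Big\}.
\]
Each time belongs to at most $Cz^4$ of the windows $[a,b]$. On $\{\sigma>a\}$ we have $b\le\sigma+(z^4+8)\ell$. By \eqref{eq:maximal} and \eqref{eq:budget},
\begin{equation}\label{eq:count}
\sum_I\P(F_I)\le\frac1x\sum_I\E[A_b-A_a;\ \sigma>a]
\le\frac{Cz^4}x\,\E[A_{\sigma+(z^4+8)\ell}-A_q]\le CU(\delta)z^{12}.
\end{equation}

\emph{Step 3: replacing the spike.} Fix $I$, a scale $r$ as above, an $r$-block $I'\subset I$, and a vector $e\in\{\pm e_1,\dots,\pm e_d\}$. Let $E$ be the event that \eqref{eq:twoscales} holds and
\[
\sigma\in I',\qquad\sigma\ge\delta^\alpha,\qquad G_\sigma\le x,\qquad\langle p_\sigma,e\rangle\ge\frac1{2z\sqrt d}.
\]
Let $J'$ be the interval $J_r(t)$ for $t\in I'$. Since $r\le2z^{-M}\ell$, it lies to the right of $J$. If $E$ is not empty, then $a\ge\ell^{1/8}$, so Lemma~\ref{lem:bump} applies to both $J$ and $J'$.

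Form $W^0$ from $W$ by replacing the bridge on $J'$ with an independent bridge. Let $B'$ be the normalized norm of the new bridge. Then $W^0$ is a Brownian motion, and it is independent of the old bridge. Put
\[
W'=W^0+z^{-2}e\,\Phi_J.
\]
We claim that $W'\in F_I$ almost surely on $E\cap\{B'\le z\}$.

Indeed, $W'=W$ on $[0,a]$, so the condition $\sigma>a$ is preserved. Let $t=\sigma(W)$. Both modifications are supported before $t$. By Lemma~\ref{lem:bump}(ii) with $L=1$, the change of bridge alters the whole curve $\xi_t$ by at most
\[
Cz^2r^H\le Cz^{2-MH}\ell^H\le Cz^{-8}\ell^H.
\]
By Lemma~\ref{lem:bump}, the added bump moves $X_t$ in the direction $e$ by an amount between $cz^{-2}\ell^H$ and $Cz^{-2}\ell^H$. It changes $\xi_t(u)$, $u\ge b$, by at most $Cz^{-4}\ell^H$. Using (G), \eqref{eq:lip} and $D^b_t(W)\ge-G_t\ge-x$, we obtain
\[
D^b_t(W')\ge-x+cz^{-3}\ell^H-Cz^{-4}\ell^H\ge x,
\]
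provided that $z_0$ is large. This proves the claim.

Let $N=z^{-2}\int\phi_J\langle e,dW^0\rangle$. The paths $W^0$ and $W$ agree on $J$, so $|N|\le C$ on $E$, by \eqref{eq:bridge} and \eqref{eq:twoscales}. The event $\{W'\in F_I,\ |N|\le C\}$ depends only on $W^0$. It is therefore independent of the event that the old bridge has normalized norm larger than $z$. By \eqref{eq:bridge} and \eqref{eq:CM},
\[
\tfrac12\P(E)\le\P(E,\ B'\le z)\le Ce^{-cz^2}\,\P(W'\in F_I,\ |N|\le C)\le Ce^{-cz^2}\,\P(F_I).
\]
For each $I$ there are at most $Cz^{3M}$ choices of $(r,I',e)$. Summing over them and using \eqref{eq:count} proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For $\delta\ge\delta_0$ the bounds follow from the integrability of $\sup_tR_{\delta_0}(t)$ and of $\sup_t|X_t|$. Let $\delta\le\delta_0$, and write $\Gamma=\Gamma_\delta(\sigma)$.

If $\Gamma>z$, then $B_r(\sigma)>y$ for some $r$, where $y=z\rho_\delta(r)$. This scale lies in $[\delta y^{-M},\delta y^M]$. Hence, for $z\ge z_0$,
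\[
\P\Big(\sigma\ge\delta^\alpha,\ |p_\sigma|\ge\frac1{2z},\ \Gamma>z\Big)
\le\sum_r\P\big(\mathcal A(z\rho_\delta(r))\big)\le CU(\delta)z^{-4}.
\]
On the event $\{|p_\sigma|\Gamma>1,\ z<\Gamma\le2z\}$ we have $|p_\sigma|>1/(2z)$. Recall that $p$ is bounded. Summing over $z=2^kz_1$, $k\ge0$, we find, for any $z_1\ge z_0$,
\[
\E\big[|p_\sigma|\Gamma;\ \sigma\ge\delta^\alpha\big]\le Cz_1+CU(\delta)z_1^{-3}.
\]
The choice $z_1=z_0U(\delta)^{1/4}$ gives
\begin{equation}\label{eq:boot1}
\E\big[|p_\sigma|R_\delta(\sigma);\ \sigma\ge\delta^\alpha\big]\le CU(\delta)^{1/4}.
\end{equation}

Next, $\P(\sigma<\delta^\alpha)\le C\delta^c$. This is Lemma~\ref{lem:basic}(iii) if $q=0$, and it is trivial if $q>0$. Thus
\[
\E[\Delta_\delta(\sigma);\ \sigma<\delta^\alpha]\le\|O_\delta\|_2\,\P(\sigma<\delta^\alpha)^{1/2}\le C\delta^H.
\]
With Lemma~\ref{lem:rough} we conclude that
\begin{equation}\label{eq:boot2}
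\E\big[|p_\sigma|\Delta_\delta(\sigma)\big]\le CU(\delta)^{1/4}\delta^H.
\end{equation}

For $\ell\in[\delta,\delta_0]$ we also have $\Loss_q(\sigma)\le\ell^H$, and $U(\ell)\le U(\delta)$. So \eqref{eq:boot2} applies at the scale $\ell$, and \eqref{eq:delay} gives
\[
\E[S_q-Y_{\sigma+\ell}]=\Loss_q(\sigma)+\E[Y_\sigma-Y_{\sigma+\ell}]\le CU(\delta)^{1/4}\ell^H.
\]
For $\ell\ge\delta_0$ this bound is trivial. Taking the supremum over $\ell$ yields $U(\delta)\le CU(\delta)^{1/4}$. Since $U(\delta)$ is finite, $U(\delta)\le C$. Now \eqref{eq:boot1} and \eqref{eq:boot2} prove the proposition.
\end{proof}

\section{The exercise set}\label{sec:exercise}

We first show that $A$ starts to grow as soon as the exercise set is reached.

\begin{proposition}\label{prop:growth}
Let $q\in[0,1)$. Almost surely on $\{\tau_q<1\}$, we have $A_t>A_{\tau_q}$ for all $t>\tau_q$.
\end{proposition}

\begin{proof}
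Write $\tau=\tau_q$. We have $\tau>0$ because $G_0>0$, and $p_\tau\ne0$ on $\{\tau<1\}$ by Lemma~\ref{lem:basic}(i). Since $\Loss_q(\tau)=0$, Proposition~\ref{prop:key} applies for every $\delta$. By Fatou's lemma,
\[
\liminf_{k\to\infty}2^{kH}\Delta_{2^{-k}}(\tau)<\infty\qquad\text{almost surely on }\{\tau<1\}.
\]
So almost every path in this event admits $\gamma$ and $Q$ for which Lemma~\ref{lem:wait} applies at $t=\tau$, for infinitely many $\delta=2^{-k}$. For these $\delta$, that lemma, \eqref{eq:garsia} and \eqref{eq:osc} give
\[
\E[A_{\tau+\delta}-A_\tau\mid\F_\tau]\ge c\delta^H,\qquad
\E[(A_{\tau+\delta}-A_\tau)^2\mid\F_\tau]\le CQ^2\delta^{2H}.
\]
By Cauchy--Schwarz, $\P(A_{\tau+\delta}>A_\tau\mid\F_\tau)$ stays bounded away from zero along this sequence. As $\delta\downarrow0$, the events $\{A_{\tau+\delta}>A_\tau\}$ decrease to an event in $\F_{\tau+}=\F_\tau$. Its conditional probability is its indicator. This indicator is positive, and hence equal to one, almost surely on $\{\tau<1\}$.
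\end{proof}

\begin{proposition}\label{prop:dimension}
Almost surely, $\dim_{\mathrm H}\Ex\le H$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(i), $\Ex$ is a countable union of sets of the form
\[
\Ex_\gamma=\{t\in\Ex\cap[\gamma,1-\gamma]:|p_t|\ge\gamma\}.
\]
Fix $\gamma$, and let $L$ be a large integer depending on $\gamma$. Let $\ell$ be a small dyadic scale, and put $z=\log(1/\ell)$. To an $\ell$-block $I=[j\ell,(j+1)\ell)$ that meets $[\gamma,1-\gamma]$, attach $a=(j-8)\ell$, $b=(j+L)\ell$ and $J=[a,a+7\ell]$.

Suppose that $t\in I\cap\Ex_\gamma$. Choose $e\in\{\pm e_1,\dots,\pm e_d\}$ with $\langle p_t,e\rangle\ge\gamma/\sqrt d$. We have $D^b_t(W)\ge0$, so (G), \eqref{eq:lip} and Lemma~\ref{lem:bump} give
\[
D^b_t(W+z^{-1}e\,\Phi_J)\ge z^{-1}\ell^H\big(c\gamma-CL^{-1/2}-C\ell^{1/4}-C\ell^H\big)\ge c'z^{-1}\ell^H.
\]
Distinguish the cases $B_\ell(t)>z$ and $B_\ell(t)\le z$. By \eqref{eq:bridge}, \eqref{eq:CM} and \eqref{eq:maximal}, the event $\{I\cap\Ex_\gamma\ne\emptyset\}$ is contained in an event of probability at most
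\[
Ce^{-cz^2}+Cz\,\ell^{-H}\,\E[A_b-A_a].
\]
The windows $[a,b]$ have bounded overlap. Hence the expected number of $\ell$-blocks that meet $\Ex_\gamma$ is at most $C\ell^{-H}\log(1/\ell)$. By Markov's inequality and the Borel--Cantelli lemma, $\Ex_\gamma$ has upper box dimension at most $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The process $G+A$ is positive before $\tau^*=\tau_0$ by definition, and after $\tau^*$ by Proposition~\ref{prop:growth}. By \eqref{eq:loss}, $\tau^*$ is therefore the only optimal stopping time. Lemma~\ref{lem:basic}(ii) gives $\P(\tau^*<1)>0$.

Apply Proposition~\ref{prop:growth} to all rational $q$. If an open interval $I$ meets $\Ex$, then $\tau_q\in I\cap\Ex$ for some such $q$, and so $dA(I)>0$. Since $dA$ is carried by the closed set $\{G=0\}$, its support in $[0,1)$ is $\Ex$.

By \eqref{eq:garsia} and Kolmogorov's criterion, $A$ is H\"older continuous of every order below $H$. The mass distribution principle gives $\dim_{\mathrm H}(\Ex\cap I)\ge H$ whenever $dA(I)>0$. The reverse inequality is Proposition~\ref{prop:dimension}.
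\end{proof}

\begin{corollary}\label{cor:convergence}
If $\sigma_k$ are stopping times with $\E[Y_{\sigma_k}]\to V$, then $\sigma_k\to\tau^*$ in probability. Moreover, there are $\gamma,Q,\delta_2>0$ such that, whenever $\delta\le\delta_2$ and $\Loss(\sigma)\le\delta^H$, the event
\[
\mathcal G=\big\{\gamma\le\sigma\le1-\gamma,\ |p_\sigma|\ge\gamma,\ R_\delta(\sigma)\le Q,\ G_\sigma+\Delta_\delta(\sigma)\le Q\delta^H\big\}
\]
has probability at least $\gamma$.
\end{corollary}

\begin{proof}
The continuous process $G+A$ vanishes only at $\tau^*$, and $(G+A)_{\sigma_k}\to0$ in $L^1$. This gives the first claim.

With positive probability, $(\tau^*,X_{\tau^*})$ lies in the open set $\{0<t<1,\ g>\inf g\}$. By the first claim and (G), there is $\gamma>0$ such that the first two conditions in $\mathcal G$ hold with probability at least $2\gamma$, for every $\sigma$ with sufficiently small loss. Proposition~\ref{prop:key}, Lemma~\ref{lem:rough} and Markov's inequality show that the other two conditions remove probability at most $\gamma$ if $Q$ is large.
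\end{proof}

\section{Bermudan and randomized stopping times}\label{sec:rates}

The upper bounds in Theorem~\ref{thm:rates} are obtained by delaying $\tau^*$.

\begin{proposition}\label{prop:upper}
We have $V-V_n\le Cn^{-H}$ and $V-V^\lambda\le C\lambda^{-H}$.
\end{proposition}

\begin{proof}
By \eqref{eq:delay} and Proposition~\ref{prop:key}, $V-\E[Y_{\tau^*+h}]\le C\delta^H$ for every $\F_{\tau^*}$-measurable $h\in[0,\delta]$. Rounding $\tau^*$ up to the grid proves the first bound. For the second, take $\theta_t^2=\lambda\mathbf 1_{\{t\ge\tau^*\}}$. Then $\tau_\theta=(\tau^*+Z/\lambda)\wedge1$, and the loss is at most $C\lambda^{-H}\E[Z^H]$.
\end{proof}

A Bermudan stopper may also stop early, so a lower bound needs more than the cost of delay. We show that, with probability bounded below, he reaches a date at which both stopping and waiting are costly.

\begin{proposition}\label{prop:bermudan}
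We have $V-V_n\ge cn^{-H}$.
\end{proposition}

\begin{proof}
Since $V_n\le V_{kn}$, it suffices to consider large $n$. Put $\delta=1/n$, and let $\sigma$ be a stopping time with values in the grid. We may assume that $\Loss(\sigma)\le\delta^H$. Summing over grid points $t<1$, we get from \eqref{eq:loss} that
\begin{equation}\label{eq:either}
\begin{split}
\Loss(\sigma)&=\sum_t\E\big[G_t\mathbf 1_{\{\sigma=t\}}+\Pi_\delta(t)\mathbf 1_{\{\sigma>t\}}\big]\\
&\ge\sum_t\E\big[\min(G_t,\Pi_\delta(t));\ \sigma\ge t\big].
\end{split}
\end{equation}
Let $\gamma$, $Q$ and $\mathcal G$ be as in Corollary~\ref{cor:convergence}, and fix a grid point $t\in[\gamma,1-\gamma]$.

We need a perturbation that leaves $X_t$ unchanged but moves the prediction of $X_{t+\delta}$. Consider, as functions of $s\in(0,1)$,
\[
1,\qquad\frac{K(t,t-\delta s)}{\kappa(t,t)\,\delta^{H-1/2}},\qquad\frac{K(t+\delta,t-\delta s)}{\kappa(t,t)\,\delta^{H-1/2}}.
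\]
As $\delta\to0$ they converge in $L^2$, uniformly in $t$, to $1$, $s^{H-1/2}$ and $(1+s)^{H-1/2}$. These limits are linearly independent. So are their projections onto the step functions with $m$ equal steps, for some fixed $m$. Consequently, for small $\delta$ there is a step function $\phi$ with $m$ equal steps on $[t-\delta,t]$, bounded by $C\delta^{-1/2}$, such that
\[
\int\phi(s)\,ds=0,\qquad\int K(t,s)\phi(s)\,ds=0,\qquad\int K(t+\delta,s)\phi(s)\,ds=\delta^H.
\]
Let $\Phi$ be its primitive. We have $\sup_{u\ge t}|\xi_t(u;\Phi)|\le C\delta^H$. This follows from Cauchy--Schwarz for $u\le t+\delta$, and from Lemma~\ref{lem:bump}(ii) for larger $u$.

On $\mathcal G\cap\{\sigma=t\}$, choose $e\in\{\pm e_1,\dots,\pm e_d\}$ with $\langle p_t,e\rangle\ge\gamma/\sqrt d$, and put $W'=W+\mu e\Phi$. This does not change $X_t$ or $p_t$. It preserves the event $\{\sigma\ge t\}=\{\sigma>t-\delta\}$. By \eqref{eq:lip}, the new path satisfies $G_t+\Delta_\delta(t)\le(Q+C\mu)\delta^H$. By \eqref{eq:tangent}, it also satisfies
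\[
G_t\ge\E_{t,W'}[Y_{t+\delta}]-Y_t\ge\big(\mu\gamma/\sqrt d-CQ-C\big)\delta^H-C(Q+\mu)^2\delta^{2H}.
\]
Fix $\mu$ so large that the right-hand side is at least $\delta^H$ for all small $\delta$. Lemma~\ref{lem:wait} then shows that, for some $c>0$, the path $W'$ belongs to
\[
F_t=\big\{\sigma\ge t,\ \min(G_t,\Pi_\delta(t))\ge c\delta^H\big\}.
\]

By Lemma~\ref{lem:rough}, $|\int\phi\,dW|\le CQ$ on $\mathcal G\cap\{\sigma=t\}$. Applying \eqref{eq:CM} for each of the $2d$ choices of $e$ gives $\P(\mathcal G,\ \sigma=t)\le C\,\P(F_t)$. Thus $\sum_t\P(F_t)\ge\gamma/C$, and \eqref{eq:either} yields $\Loss(\sigma)\ge c\delta^H$.
\end{proof}

\begin{proposition}\label{prop:intensity}
We have $V-V^\lambda\ge c\lambda^{-H}$.
\end{proposition}

\begin{proof}
Since $V^\lambda$ increases with $\lambda$, it suffices to consider large $\lambda$. Put $\delta=1/\lambda$ and let $\theta^2\le\lambda$. We may assume that $V-\E[Y_{\tau_\theta}]\le\delta^H/2$.

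For each fixed value of $Z$, the time $\tau_\theta$ is an ordinary stopping time. For a set of values of $Z$ of probability at least $1/2$, its loss is at most $\delta^H$. Corollary~\ref{cor:convergence} and Lemma~\ref{lem:wait} therefore give
\[
\E[A_{\tau_\theta+\delta}]\ge\E[\Pi_\delta(\tau_\theta)]\ge c\delta^H.
\]
On the other hand, $\int_{(t-\delta)_+}^t\theta_s^2\,ds\le1$, so that
\[
\begin{split}
\E[A_{\tau_\theta+\delta}]&=\E\int_0^1\exp\Big(-\int_0^{(t-\delta)_+}\theta_s^2\,ds\Big)dA_t\\
&\le\exp(1)\,\E\int_0^1\exp\Big(-\int_0^t\theta_s^2\,ds\Big)dA_t=\exp(1)\,\E[A_{\tau_\theta}].
\end{split}
\]
By \eqref{eq:loss}, $V-\E[Y_{\tau_\theta}]\ge\E[A_{\tau_\theta}]\ge c\delta^H$.
\end{proof}

\begin{remark}
In the definition of $V_n$ the path is observed continuously. Observing less can only lower the value. The lower bound thus applies to the schemes of \cite{BCJ19} and \cite{BHRS23}, which observe $X$ on a grid. We have not proved the upper bound under that additional restriction. We also leave open whether $n^H(V-V_n)$ converges, which would justify extrapolation in the number of dates.
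\end{remark}

\appendix

\section{Technical aspects of the pathwise versions}\label{sec:appendix}

\subsection{Increments}
By \eqref{eq:kernel} and scaling, $\E|X_t|^2\le Ct^{2H}$. This bounds $\E|X_{t+h}-X_t|^2$ when $h\ge t$. Let $h<t$. The noise after time $t-h/2$ contributes at most $Ch^{2H}$ to this variance. By \eqref{eq:kernel} with $i=1$ and $j=0$, the earlier noise contributes at most
\[
Ch^2\int_0^{t-h/2}(t-s)^{2H-3}(t/s)^{2\beta}\,ds\le Ch^{2H}.
\]
Omitting the noise before a given time only decreases these variances. This gives \eqref{eq:osc}.

\subsection{The prediction curve}
For $\omega\in\Omega$ and $0<t\le u$, we define
\[
\xi_t(u;\omega)=K(u,t/2)\,\omega_t-\int_0^{t/2}\partial_sK(u,s)\,\omega_s\,ds+\int_{t/2}^t\partial_sK(u,s)(\omega_t-\omega_s)\,ds,
\]
and we put $\xi_0=0$. By \eqref{eq:kernel}, the integrals converge absolutely as soon as the H\"older exponent of $\omega$ exceeds $\max(\beta,\frac12-H)$. The same bounds show that $\xi$ is continuous on $\{0\le t\le u\le1\}$, and that its supremum is at most a constant times the corresponding H\"older norm. Under $\P$, the formula agrees with the Wiener integral.

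\subsection{Continuation values}
By the Markov property of $W$, the variable $S^b_t$ is a version of $\E[S_b\mid\F_t]$, and $S^b_t(\omega)=\E_{t,\omega}[S^b_{t'}]$ for $t\le t'\le b$. Together with \eqref{eq:lip}, this gives
\[
|S^b_t(\omega)-S^b_{t'}(\omega)|\le C\sup_{u\ge b}|\xi_{t'}(u;\omega)-\xi_t(u;\omega)|+C\,\E\sup_{u\ge b}|\xi_{t'}(u)-\xi_t(u)|.
\]
For $b\le b'$ we also have
\[
0\le S^b_t(\omega)-S^{b'}_t(\omega)\le\E_{t,\omega}\sup_{b\le u\le b'}|Y_u-Y_{b'}|.
\]
Both bounds tend to zero uniformly as the time differences do. So $(t,b)\mapsto S^b_t(\omega)$ is continuous for every $\omega\in\Omega$, and \eqref{eq:lip} may be used at random times.

\end{document}
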